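\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\supp}{supp}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{Rough Hypoellipticity in Dirichlet Spaces: the Optimal Gap between Poincar\'e and Capacity Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

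\begin{abstract}
We determine how far the Poincar\'e inequality and the capacity upper bound of a doubling Dirichlet space can be from matching before the local theory of the heat equation breaks down. Let $\Theta$ be the Poincar\'e constant of a ball of radius $r$ times its capacity per unit mass. The resistance conjecture, proved by Eriksson-Bique, concerns bounded $\Theta$. We show that the bound $\Theta\le Cr^{-2}\log^{-\gamma}(1/r)$ guarantees (a) a cut-off Sobolev inequality, (b) local boundedness of local weak solutions and of their time derivatives, and (c) a parabolic Harnack inequality, if and only if $\gamma>3$. For (a) we find the exact integral test. We also show, with no doubling hypothesis, that the off-diagonal bound in the rough hypoellipticity theorem of Hou and Saloff-Coste is automatic when the ultracontractivity rate is polynomial. Applications include moment conditions of Bella--Sch\"affner type and random conductances on fractals.
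\end{abstract}

\section{Introduction}
This paper is concerned with geometric conditions under which weak solutions of the heat equation are locally bounded. Throughout, $(X,d)$ is a locally compact separable metric space, $m$ is a Radon measure of full support, and $(\E,\F)$ is a symmetric, regular, strongly local Dirichlet form on $L^2(X,m)$. Its energy measure, semigroup and generator are $\Gamma$, $(H_t)_{t>0}$ and $-P$. We abbreviate $\E(f)=\E(f,f)$ and $\Gamma(f)=\Gamma(f,f)$.

Hou and Saloff-Coste \cite{HS} proved local boundedness, which they call rough hypoellipticity, under three hypotheses: existence of nice cut-off functions (Assumption \ref{cutoff} below), local ultracontractivity, and an off-diagonal bound for $H_t$. When there is neither scale invariance nor a supply of functions with bounded gradient, the first and third are hard to verify. We start instead from the following conditions. They are required for each compact set $K$ and all balls $B=B(x,r)$ with $x\in K$ and $r\le r_0$. The positive constants $r_0,C,\beta,\beta'$ and $A\ge1$ may depend on $K$.
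\begin{itemize}
\item[(i)] Doubling: $m(2B)\le Cm(B)$.
\item[(ii)] Poincar\'e inequality: for some $0<\Psi(B)\le Cr^{\beta}$ and all $f\in\F$,
\[
\int_B|f-f_B|^2\,dm\le\Psi(B)\int_{AB}d\Gamma(f),\qquad f_B:=\fint_Bf\,dm.
\]
\item[(iii)] Capacity bound: for some $0<\Lambda(B)\le Cr^{-\beta'}$ there is $\phi_B\in\F\cap C_c(2B)$ with $0\le\phi_B\le1$, $\phi_B=1$ on $B$, and
\[
\E(\phi_B)\le\Lambda(B)\,m(B).
\]
\end{itemize}
No relation between $\beta$ and $\beta'$ is assumed so far. The gap between (ii) and (iii) is measured by
\[
\Theta(x,r):=\Psi(B(x,r))\,\Lambda(B(x,3Ar)).
\]
For a divergence form operator on $\R^n$, this is an ellipticity ratio at scale $r$. Our main result is the following.

\begin{theorem}\label{main}
Assume (i)--(iii). Suppose that on each compact set $\Theta(x,r)\le r^{-2}\omega(r)$ for small $r$, where $\omega$ is nondecreasing and
\begin{equation}\label{test}
\int_0\sqrt{\omega(r)\log(1/r)}\,\frac{dr}{r}<\infty .
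\end{equation}
Let $U\subset X$ be open and let $I$ be an open interval.
\begin{itemize}
\item[(a)] The space admits nice cut-off functions.
\item[(b)] If $u$ is a local weak solution of $(\partial_t+P)u=f$ on $I\times U$ and $f$ is locally in $W^{n,\infty}(I\to L^\infty(U))$, $n\ge0$, then so is $u$.
\item[(c)] Let $V\Subset\Omega\Subset U$ be open sets with $\Omega$ connected, and let $J_\pm\subset I$ be compact intervals with $\max J_-<\min J_+$. There is $C$ such that all nonnegative local weak solutions of $(\partial_t+P)u=0$ on $I\times U$ satisfy
\[
\esssup_{J_-\times V}u\le C\essinf_{J_+\times V}u .
\]
\end{itemize}
\end{theorem}

In particular, it suffices that $\beta'<\beta+2$, whatever the value of $\beta$ and the dimension of $X$. Condition (\ref{test}) is optimal in the following sense.

\begin{theorem}\label{sharp}
Let $\omega$ be positive and nondecreasing, with $\omega(r^2)\ge c\,\omega(r)$ for some $c>0$ and all small $r$. If (\ref{test}) fails, there is a Dirichlet form on $\R^4$ which satisfies (i)--(iii) with $\Theta(x,r)\le Cr^{-2}\omega(r)$ and does not admit nice cut-off functions. If moreover $\limsup_{r\to0}\omega(r)\log^3(1/r)>0$, this form has a nonnegative local weak solution of $Pu=0$ which is not locally bounded.
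\end{theorem}

Thus the bound $\Theta\le Cr^{-2}\log^{-\gamma}(1/r)$ implies any one of (a), (b), (c) exactly when $\gamma>3$.

Two lines of earlier work are closest to these theorems. The first treats matching bounds. Cut-off Sobolev inequalities were introduced in \cite{BB} to characterize scale-invariant parabolic Harnack inequalities, and were simplified in \cite{AB,GHL}. Grigor'yan, Hu and Lau \cite{GHL} conjectured that they follow from doubling, a Poincar\'e inequality and the matching capacity bound, which is the case of bounded $\Theta$. Eriksson-Bique \cite{EB} recently proved this. The analogous statement with a Faber--Krahn inequality is false \cite{GSYZ}. Theorem \ref{main} shows that the local consequences of \cite{EB} survive a loss of almost two powers of $r$.

The second line treats degenerate coefficients on $\R^n$. It runs from Trudinger \cite{Tr} and Bella and Sch\"affner \cite{BS1,BS2} to the coarse ellipticity theory of Armstrong, Avelin, De Filippis, Kuusi, Mingione and Turpeinen \cite{AADKM,AAKT}. The last two papers deal with elliptic equations and allow a coarse ellipticity ratio growing like $r^{-2+\epsilon}$. Their ratio is defined differently and their constants are explicit, so our results do not contain theirs. On the other hand, we use no Euclidean structure, we treat the heat equation, and we locate the threshold within the critical power $r^{-2}$.

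Our second aim is to remove the off-diagonal hypothesis from \cite{HS} in finite dimension. Here (i)--(iii) are not assumed, and nothing is assumed about the size of the constant $C_2$ in the cut-off inequality.

\begin{theorem}\label{general}
Suppose that the space admits nice cut-off functions and satisfies a local Sobolev inequality (Assumptions \ref{cutoff} and \ref{sobolev}). Then conclusion (b) of Theorem \ref{main} holds. Conclusion (c) holds for every $\Omega$ on which the killed semigroup is irreducible.
\end{theorem}

The off-diagonal bound then becomes a consequence (Corollary \ref{offdiag}). Some condition of finite dimension is needed, since ultracontractive heat semigroups on the infinite torus can violate that bound \cite{BSC}.

The main step is a construction which localizes a function of finite energy. We bound the function from above by a sum of bumps whose coefficients are square summable over all scales at once. We then cut it along a sphere, using only the bumps which meet that sphere, and average over the radius. The averaging gains the factor $r^2$, and the square summability gives the exponent $3$. The passage from localization to a cut-off function follows \cite{EB}, where parts of it are credited to Anttila and Murugan. Summing over shells with geometric weights comes from \cite{AB}. Good spheres and test functions adapted to the solution appear in \cite{BS1,AAKT}, and counterexamples built from thin conductors in \cite{FSS,AAKT}.

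We make no claim about continuity of solutions, and our cut-off functions, like those of \cite{EB}, are not required to be continuous. We leave open whether (b) holds when (\ref{test}) fails but $\omega=o(\log^{-3}(1/r))$.

Section 2 contains the definitions. Section 3 constructs cut-off functions under a hypothesis more general than (\ref{test}). Theorems \ref{general} and \ref{main} are proved in Section 4, and Theorem \ref{sharp} in Section 5. Section 6 gives applications, and the Appendix treats time derivatives.

\section{Local weak solutions and standing assumptions}
We write $\E_1(f)=\E(f)+\|f\|_2^2$ and use quasi-continuous versions of elements of $\F$. For $U$ open, $\F_c(U)$ consists of the elements of $\F$ with compact support in $U$. Its closure is $\F_0(U)$, and $H^U_t$ is the semigroup of $(\E,\F_0(U))$, called the killed semigroup. The following standard facts will be used freely; see \cite{FOT} and \cite[Section 4.3]{CF}.
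\begin{itemize}
\item $\Gamma$ is local on open sets and obeys the Leibniz rule and the Cauchy--Schwarz inequality. The measure $\Gamma(f)$ charges neither sets of capacity zero nor level sets of $f$. Hence the chain rule holds for piecewise $C^1$ Lipschitz functions.
\item Given finitely many functions, let $\mu$ dominate their energy measures and put $|Df|=(d\Gamma(f)/d\mu)^{1/2}$. Then $|D(f+g)|$ and $|D(f\wedge g)|$ are at most $|Df|+|Dg|$.
\item Call $\chi\in\F\cap L^\infty$ a \emph{multiplier} if $\int f^2\,d\Gamma(\chi)\le C\E_1(f)$ on $\F$. Then $f\mapsto\chi f$ is bounded on $\F$ and the Leibniz rule applies to $\chi f$, by approximation with bounded $f$. Products of multipliers are multipliers.
\end{itemize}

\begin{definition}[local weak solution, as in \cite{HS}]
Let $f\in L^2_{\rm loc}(I\times U)$. Let $u$ agree with an element of $L^2(I\to\F)$ on each cylinder compactly contained in $I\times U$. We call $u$ a \emph{local weak solution} of $(\partial_t+P)u=f$ if
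\[
-\int_I\langle u,\partial_t\varphi\rangle\,dt+\int_I\E(u,\varphi)\,dt=\int_I\langle f,\varphi\rangle\,dt
\]
for all $\varphi\in C_c^\infty(I\to\F)$ with compact support in $I\times U$. We call $u$ a \emph{subsolution} if the left side is nonpositive for all such $\varphi\ge0$.
\end{definition}

\begin{assumption}[nice cut-off functions]\label{cutoff}
For all open $V\Subset U\Subset X$ and all $\epsilon>0$ there are $C_2>0$ and $\eta\in\F_c(U)$, with $0\le\eta\le1$ and $\eta=1$ on $V$, such that
\begin{equation}\label{nice}
\int f^2\,d\Gamma(\eta)\le\epsilon\int\eta^2\,d\Gamma(f)+C_2\int_{\supp\eta}f^2\,dm,\qquad f\in\F.
\end{equation}
\end{assumption}
This is the hypothesis of \cite{HS} without the continuity of $\eta$.

\begin{assumption}[local Sobolev inequality]\label{sobolev}
For each open $\Omega\Subset X$ there are $p>2$ and $C$ such that $\|f\|_p^2\le C\E_1(f)$ for all $f\in\F_c(\Omega)$.
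\end{assumption}
For $N>2$ and $p=2N/(N-2)$, this inequality is equivalent to the Nash inequality $\|f\|_2^{2+4/N}\le C\E_1(f)\|f\|_1^{4/N}$, and to the bound $\|H_t^\Omega\|_{2\to\infty}\le Ct^{-N/4}$ for $0<t<1$; see \cite{Va,CKS}. Since $H^\Omega_t$ is dominated by $H_t$, Assumption \ref{sobolev} follows from local ultracontractivity of $H_t$ at a polynomial rate.

\begin{lemma}\label{basic}
Conditions (i) and (ii) imply Assumption \ref{sobolev}. They also imply that $H_t^\Omega$ is irreducible for every connected open $\Omega$.
\end{lemma}
\begin{proof}
Let $\Omega\Subset X$ and $K=\overline\Omega$. By (i), $m(B(x,r))\ge cr^\alpha$ on $K$ for some $\alpha>\beta$. Sum (ii) over the balls centered at a maximal $r$-separated subset of $K$. Their dilates have bounded overlap, so
\[
\|f\|_2^2\le Cr^\beta\E_1(f)+Cr^{-\alpha}\|f\|_1^2,\qquad f\in\F_c(\Omega),
\]
for small $r$, and trivially for all other $r$. Optimizing gives the Nash inequality with $N=2\alpha/\beta$.

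If $E\subset\Omega$ is invariant, then $1_Ef\in\F$ for all $f\in\F_c(\Omega)$ \cite[Theorem 1.6.1]{FOT}. Take a small ball with $AB\Subset\Omega$, and $f=1$ on $AB$. There $1_Ef$ takes only two values, so its energy measure vanishes. By (ii), $1_E$ is a.e.\ constant on $B$. Connectedness finishes the proof.
\end{proof}

\section{Existence of cut-off functions in a generalized framework}
We allow the bound on $\Theta$ to fail on a set which most spheres avoid. Put $r_k=2^{-k}$.

\begin{assumption}\label{dini}
Conditions (i)--(iii) hold. For each compact $K$ and all large $k$ there is a set $Z_k\subset K$, covered by $b_k$ balls of radius $r_k$, such that, with $\Theta_k=\sup_{x\in K\setminus Z_k}\Theta(x,r_k)$, the numbers
\[
\sigma_n:=\sum_{k\ge n}(1+b_k)r_k+\Big(\sum_{k\ge n}r_k^2\,\Theta_k\Big)^{1/2}
\]
satisfy $\sum_{n\ge n_0}\sigma_n<\infty$ for some $n_0$.
\end{assumption}

\begin{theorem}\label{cutthm}
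Assumption \ref{dini} implies Assumption \ref{cutoff}.
\end{theorem}

\begin{remark}\label{reduce}
The hypotheses of Theorem \ref{main} imply Assumption \ref{dini} with $Z_k=\emptyset$. Indeed, let $\omega_k=\omega(r_k)$. For $2^j\le n<2^{j+1}$ we have $(\sum_{k\ge n}\omega_k)^{1/2}\le\sum_{i\ge j}(2^i\omega_{2^i})^{1/2}$. The sum over $n$ is therefore at most $2\sum_i2^{3i/2}\omega_{2^i}^{1/2}$, which is finite by (\ref{test}) and monotonicity.
\end{remark}

In the rest of this section $K$ is fixed, and $n$ is so large that all the radii which occur are below $r_0$. Constants $C$ depend only on the constants in (i)--(iii). We write $F^\ell=\{x:d(x,F)<\ell\}$.

\subsection{A square summable majorant}
Let $S\subset K$ be compact. For $k\ge n$, let $\Q_k$ be the finite family of balls of radius $r_k$ centered at a maximal $r_{k+1}$-separated subset of $S$. Balls are labelled by center and radius, and $Q^*:=3AQ$. For each $k$, the balls $2Q^*$, $Q\in\Q_k$, have overlap at most $C$.

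\begin{lemma}\label{majorant}
Let $0\le f\in\F\cap C_c(X)$ and $\delta>0$. Let $M_Q$ be a median of $f$ on $Q$. There are $N>n$ and numbers $a_Q\ge0$, indexed by $\Q=\bigcup_{n\le k<N}\Q_k$, such that
\begin{gather}
f<\sum_{Q\in\Q_n}(M_Q+\delta)1_{Q^*}+\sum_{Q\in\Q}a_Q1_{Q^*}\quad\text{on }S,\label{maj1}\\
\sum_{Q\in\Q}a_Q^2\,\frac{m(Q)}{\Psi(Q)}\le C\int_{S^{Ar_n}}d\Gamma(f).\label{maj2}
\end{gather}
\end{lemma}

Telescoping would give (\ref{maj2}) only for each scale separately. On $\R^n$, majorants of this kind come from Wolff's inequality and from Netrusov's work, see \cite[Chapter 4]{AH}. The proof below combines Maz'ya's truncation with a choice of balls at each level of $f$, as in proofs of the boxing inequality.

\begin{proof}
Choose $N$ so that $f$ oscillates by less than $\delta$ on each ball of $\Q_N$. Call $Q'\in\Q_{k+1}$ a child of $Q\in\Q_k$ if their centers are at distance less than $r_{k+1}$. In that case $Q'\subset Q$ and $m(Q)\le Cm(Q')$. Every ball has a child, and every ball of $\Q_{k+1}$ is a child. Let $M_Q^+$ be the largest median of a child of $Q$.

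For $t\ge0$ let $\mathcal C_t=\{Q\in\Q:M_Q\le t<M_Q^+\}$. Vitali's lemma gives $\mathcal C_t'\subset\mathcal C_t$ such that the balls $AQ$, $Q\in\mathcal C_t'$, are disjoint and the balls $Q^*$, $Q\in\mathcal C'_t$, cover every member of $\mathcal C_t$. We make the choice depend only on the family $\mathcal C_t$. Then
\[
E_Q:=\{t:Q\in\mathcal C_t'\}\subset[M_Q,M_Q^+)
\]
is a finite union of intervals. Let $a_Q=|E_Q|$ be its length.

Each $x\in S$ lies in a chain $Q_N\subset\dots\subset Q_n$ of successive children. If $M_{Q_n}\le t<M_{Q_N}$, then $M_{Q_k}\le t<M_{Q_{k+1}}$ for some $k$. So $Q_k\in\mathcal C_t$, and $x\in Q^*$ for some $Q\in\mathcal C'_t$. Integrating in $t$ gives $M_{Q_N}-M_{Q_n}\le\sum_Qa_Q1_{Q^*}(x)$. This proves (\ref{maj1}).

Fix $Q$ and let $g=\int_0^f1_{E_Q}(t)\,dt\in\F$. Then $g=0$ on $\{f\le M_Q\}$ and $g=a_Q$ on $\{f\ge M_Q^+\}$. Each of these sets fills a fixed proportion of $Q$. By (ii),
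\[
a_Q^2\,m(Q)\le C\int_Q|g-g_Q|^2\,dm\le C\Psi(Q)\int_{AQ\cap f^{-1}(E_Q)}d\Gamma(f).
\]
The sets $AQ\cap f^{-1}(E_Q)$, $Q\in\Q$, are pairwise disjoint. Indeed, a point $y$ in two of them would lie in the dilates of two members of $\mathcal C'_{f(y)}$. Summing over $Q$ gives (\ref{maj2}).
\end{proof}

\subsection{Localization by averaging over spheres}
For an open set $T$ put $\mathcal N_T(f)=\int_Td\Gamma(f)+2^{\beta'n}\int_Tf^2\,dm$.

\begin{lemma}\label{localize}
There is a constant $L$ with the following property. Let $\ell=L\sigma_n$, and let $F$ be compact with $F^\ell\subset K$. For $0\le f\in\F\cap C_c(X)$ and $\delta'>0$ there is $g\in\F\cap C_c(F^\ell)$ with $g=f$ on $F$ and
\[
\E(g)\le C\mathcal N_{F^\ell}(f)+\delta'.
\]
\end{lemma}
\begin{proof}
We may assume $F\neq\emptyset$. Let $\rho=d(\cdot,F)$ and apply Lemma \ref{majorant} to $S=\{\rho\le\ell/2\}$. Since $\sigma_n\ge r_n$, all the balls $2Q^*$ lie in $F^\ell$ if $L>12A$. Put $c_Q=M_Q+\delta$ for $Q\in\Q_n$ and $c_Q=0$ otherwise.

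For $Q=B(z,r_k)$ let $I_Q=(\rho(z)-3Ar_k,\rho(z)+3Ar_k)$. Call $Q$ exceptional if $z\in Z_k$. By (i), $\Q_k$ has at most $Cb_k$ exceptional balls. For large $L$, removing their intervals $I_Q$ from $(0,\ell/2)$ leaves a set of length at least $\ell/4$. Let $\nu$ be normalized Lebesgue measure on this set. Then
\begin{equation}\label{nu}
\nu(I_Q)\le Cr_k/\ell\ \text{ for }Q\in\Q_k,\qquad\nu(I_Q)=0\ \text{ for exceptional }Q.
\end{equation}
For $0<t<\ell/2$ define
\[
w_t=\sum_{Q\in\Q:\ t\in I_Q}(a_Q+c_Q)\phi_{Q^*},\qquad
g_t=\begin{cases}f&\text{on }\{\rho\le t\},\\ f\wedge w_t&\text{on }\{\rho>t\}.\end{cases}
\]
By (\ref{maj1}), $w_t>f$ on $\{\rho=t\}$. So the support of $(f-w_t)_+$ splits into a compact subset of $\{\rho<t\}$ and a compact subset of $\{\rho>t\}$. Choose $\chi\in\F\cap C_c(X)$ equal to $1$ on the first and $0$ on the second. Then $g_t=f\wedge w_t+\chi(f-w_t)_+$, which shows that $g_t\in\F\cap C_c(F^\ell)$. Near each point $g_t$ agrees with $f$ or with $f\wedge w_t$, so $|Dg_t|\le1_{F^\ell}|Df|+|Dw_t|$.

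If $[t,t']$ contains no endpoint of any $I_Q$, then $w_t=w_{t'}>f$ on $\{t\le\rho\le t'\}$, and so $g_t=g_{t'}$. Hence $g=\int g_t\,d\nu(t)$ is a finite convex combination. It equals $f$ on $F$, and
\[
|Dg|\le1_{F^\ell}|Df|+\sum_{Q\in\Q}\nu(I_Q)\,a_Q|D\phi_{Q^*}|+\sum_{Q\in\Q_n}c_Q|D\phi_{Q^*}|.
\]
For a nonexceptional $Q\in\Q_k$ we have $\E(\phi_{Q^*})\le C\Theta_k\,m(Q)/\Psi(Q)$. By (\ref{nu}) and bounded overlap at each scale, the $L^2(\mu)$ norm of the first sum is at most
\[
\frac C\ell\sum_{n\le k<N}r_k\Theta_k^{1/2}\Big(\sum_{Q\in\Q_k}a_Q^2\frac{m(Q)}{\Psi(Q)}\Big)^{1/2}
\le\frac{C\sigma_n}{\ell}\Big(\int_{F^\ell}d\Gamma(f)\Big)^{1/2},
\]
where we used Cauchy--Schwarz in $k$ and (\ref{maj2}). Since $M_Q^2m(Q)\le2\int_Qf^2\,dm$, the squared norm of the second sum is at most $C2^{\beta'n}(\int_{F^\ell}f^2\,dm+\delta^2m(K))$. It remains to take $\delta$ small.
\end{proof}

\subsection{Proof of Theorem \ref{cutthm}}
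Given $V\Subset U\Subset X$, let $K=\overline U$ and $\rho=d(\cdot,\overline V)$. Fix $R>0$ with $\{\rho\le R\}\subset U$.

\begin{lemma}\label{shell}
Let $\ell=L\sigma_n$, $0\le s\le R-4\ell$ and $T=\{s<\rho<s+4\ell\}$. There is $h\in\F$ with $0\le h\le1$, equal to $1$ on $G_1=\{\rho<s+\ell\}$ and to $0$ on $G_0=\{\rho>s+3\ell\}$, such that
\[
\int f^2\,d\Gamma(h)\le C\mathcal N_T(f),\qquad f\in\F.
\]
\end{lemma}
\begin{proof}
The functions with the prescribed values and bounds form a nonempty closed convex subset of $\F$ which is bounded in $L^2$. Let $h$ minimize $\E$ on it. Truncation decreases energy, so $\E(h,\varphi)=0$ whenever $\varphi\in\F$ vanishes on $G_0\cup G_1$.

Let $g\in\F\cap C_c(X)$. If $g$ vanishes on $G_1$, the choice $\varphi=g^2h$ gives $\int g^2\,d\Gamma(h)=-2\int gh\,d\Gamma(g,h)$, and hence
\begin{equation}\label{hardy}
\int g^2\,d\Gamma(h)\le4\E(g).
\end{equation}
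If $g$ vanishes on $G_0$, the choice $\varphi=g^2(1-h)$ gives the same bound.

The measure $\Gamma(h)$ is carried by $F_1\cup F_2$, where $F_i=\{s+i\ell\le\rho\le s+(i+1)\ell\}$. Moreover $F_1^\ell\subset T\setminus G_0$ and $F_2^\ell\subset T\setminus G_1$. For $f\in\F\cap C_c(X)$, apply Lemma \ref{localize} to $|f|$ and each $F_i$, use (\ref{hardy}), and let $\delta'\to0$. A general $f\in\F$ is the limit of such functions in $\F$ and quasi-everywhere, so Fatou's lemma applies.
\end{proof}

Let $q$ be a positive integer, $a=2^{-\beta'/(2q)}$, and $n_j=n+\lfloor j/q\rfloor$ for $j\ge0$. Take $n$ so large that $4Lq\sum_{i\ge n}\sigma_i<R$. Starting at $s=0$, we can then fit consecutive disjoint shells $T_0,T_1,\dots$ of widths $4L\sigma_{n_j}$ into $\{\rho<R\}$. Let $h_j$ be given by Lemma \ref{shell} for $T_j$ and $n_j$, and put
\[
\eta=(1-a)\sum_{j\ge0}a^jh_j .
\]
The measures $\Gamma(h_j)$ are carried by disjoint sets, and $a^{2j}2^{\beta'n_j}\le2^{\beta'n}$. Taking $f=1$ on $K$ in Lemma \ref{shell} shows that $\sum a^{2j}\E(h_j)<\infty$. Thus $\eta\in\F_c(U)$, $0\le\eta\le1$, and $\eta=1$ on $V$. On $T_j$ we have $h_i=1$ for $i>j$, so $\eta\ge a^{j+1}$ there. Therefore
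\begin{align*}
\int f^2\,d\Gamma(\eta)&=(1-a)^2\sum_ja^{2j}\int f^2\,d\Gamma(h_j)\\
&\le C\frac{(1-a)^2}{a^2}\int\eta^2\,d\Gamma(f)+C2^{\beta'n}\int_{\supp\eta}f^2\,dm .
\end{align*}
The first coefficient tends to $0$ as $q\to\infty$. This proves Theorem \ref{cutthm}.\qed

\begin{remark}
If $\beta=\beta'$, then $\sigma_n$ is comparable to $2^{-n}$. Lemma \ref{shell} then gives the scale-invariant cut-off Sobolev inequality of \cite{EB} at small scales.
\end{remark}

\section{Local boundedness and Harnack inequality for local weak solutions}
In this section we use only Assumptions \ref{cutoff} and \ref{sobolev}. De Giorgi's iteration requires infinitely many nested cut-off functions with controlled constants, and Assumption \ref{cutoff} offers no such control. We obtain all of them from the level sets of a single cut-off function for an annulus.

\begin{proposition}\label{mean}
Let $V\Subset U\Subset X$ be open and $0<\delta<T$. There is $C$ such that, if $\delta<b-a\le T$ and $u$ is a subsolution on a neighborhood of $[a,b]\times\overline U$, then
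\[
\esssup_{(a+\delta,b)\times V}u_+^2\le CD,\qquad D:=\int_a^b\Big(\int_Uu_+\,dm\Big)^2dt .
\]
\end{proposition}
\begin{proof}
Mollification in time preserves subsolutions, and the conclusion passes to $L^2$ limits. So we may assume that $u\in C^\infty([a,b]\to\F)$ and that $\langle\partial_tu,\varphi\rangle+\E(u,\varphi)\le0$ for all $0\le\varphi\in\F_c(U)$. We may also assume $D>0$. Let $p$ be the Sobolev exponent of $U$, and fix open sets $V\Subset W\Subset W'\Subset U$.

Let $v=(u-k)_+$ with $k\ge0$. Let $\chi\in\F_c(U)$ be a multiplier, and let $l:[a,b]\to[0,1]$ be Lipschitz with $l(a)=0$. Put
\[
\X(l,\chi,v)=\sup_t\|l\chi v\|_2^2+\int_a^bl^2\Big(\int\chi^2\,d\Gamma(v)+\int v^2\,d\Gamma(\chi)\Big)dt .
\]
This quantity is finite and nonincreasing in $k$, and $\int_a^b\E_1(l\chi v)\,dt\le(2+T)\X(l,\chi,v)$. Testing with $\chi^2v$ gives
\begin{equation}\label{diff}
\frac d{dt}\|l\chi v\|_2^2+l^2\int\chi^2\,d\Gamma(v)\le4l^2\int v^2\,d\Gamma(\chi)+2ll'\|\chi v\|_2^2 ,
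\end{equation}
and consequently
\begin{equation}\label{energy}
\X(l,\chi,v)\le9\int_a^bl^2\int v^2\,d\Gamma(\chi)\,dt+4\int_a^bl|l'|\,\|\chi v\|_2^2\,dt .
\end{equation}

\emph{Step 1: an energy bound.} Let $v=u_+$ and $\theta=p/(2p-2)<1$. Fix an integer $q\ge2$ with $q\theta\le q-1$. Let $\xi$ be a nice cut-off function for $W'\subset U$ with $\epsilon=1/(36q^2)$. Applying (\ref{nice}) to $\xi^{q-1}v$ gives
\[
\int v^2\,d\Gamma(\xi^q)\le\frac1{18}\Big(\int\xi^{2q}\,d\Gamma(v)+\int v^2\,d\Gamma(\xi^q)\Big)+C\|\xi^{q-1}v\|_2^2 .
\]
Take $l(t)=\min\{1,2(t-a)/\delta\}$. By (\ref{energy}), $\X(l^q,\xi^q,v)\le C\int_a^b\|(l\xi)^{q-1}v\|_2^2\,dt$. The inequalities of H\"older, Sobolev and Young give, for any $\kappa>0$,
\[
\|(l\xi)^{q-1}v\|_2^2\le\|(l\xi)^qv\|_p^{2\theta}\|v\|_{L^1(U)}^{2-2\theta}\le\kappa\,\E_1((l\xi)^qv)+C_\kappa\|v\|_{L^1(U)}^2 .
\]
With $\kappa$ small we obtain $\X(l^q,\xi^q,u_+)\le CD$.

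\emph{Step 2: nested cut-off functions.} Put $\nu=1-2/p$, $\lambda=4^{-1-1/\nu}$ and $\epsilon=\lambda/576$. Let $\eta$ be a nice cut-off function for this $\epsilon$ which equals $1$ near $\partial W$ and is supported in $W'\setminus\overline V$. If $\partial W$ is empty, take $\eta=0$. Define
\[
\chi_j=1_W\min\{1,(2-2^{j+1}\eta)_+\},\qquad j\ge0 .
\]
The second factor vanishes near $\partial W$, so $1_W$ can be replaced by a suitable element of $\F\cap C_c(W)$. Thus $\chi_j\in\F_c(W)$, and $\chi_j$ is a multiplier because $\Gamma(\chi_j)\le4^{j+1}\Gamma(\eta)$.

We have $\chi_j=1$ on $V$ and on $\{\chi_{j+1}>0\}$, so $\Gamma(\chi_{j+1})\le4^{j+2}\chi_j^2\,\Gamma(\eta)$. Also $\chi_j=0$ on $\{\eta\ge2^{-j}\}$, so $\Gamma(\chi_jf)$ does not charge this set. Applying (\ref{nice}) to $\chi_jf$ yields
\begin{equation}\label{nested}
\int f^2\,d\Gamma(\chi_{j+1})\le16\epsilon\,\E(\chi_jf)+4^{j+2}C_2\|\chi_jf\|_2^2,\qquad f\in\F .
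\end{equation}

\emph{Step 3: iteration.} Let $t_j=a+\delta-2^{-j-1}\delta$. Let $l_j$ vanish before $t_j$, equal $1$ after $t_{j+1}$, and be affine in between. For $k>0$ put
\[
v_j=(u-k(1-2^{-j}))_+,\quad X_j=\X(l_j,\chi_j,v_j),\quad Y_j=\int_a^b\|l_j\chi_jv_{j+1}\|_2^2\,dt .
\]
Since $l\xi=1$ on $[t_0,b]\times W'$ and $\chi_0,\chi_1$ are multipliers, Step 1 gives $C_0$, independent of $k$, such that
\begin{equation}\label{induct}
X_j\le C_0D\lambda^j
\end{equation}
for $j=0,1$. By (\ref{energy}) and (\ref{nested}), $X_{j+1}\le288\epsilon X_j+C4^jY_j$.

Let $j\ge1$. Where $l_j\chi_jv_{j+1}\neq0$ we have $l_{j-1}\chi_{j-1}v_{j-1}\ge2^{-j}k$. So at each time this set has measure at most $4^jk^{-2}X_{j-1}$. By the H\"older and Sobolev inequalities, $Y_j\le C(4^jk^{-2}X_{j-1})^\nu X_j$. If (\ref{induct}) holds up to $j$, the choice of $\lambda$ gives
\[
X_{j+1}\le\Big(\frac\lambda2+C\Big(\frac{C_0D}{\lambda k^2}\Big)^\nu\Big)X_j .
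\]
Take $k^2$ to be a large multiple of $D$. Then (\ref{induct}) holds for all $j$, and $u\le k$ on $(a+\delta,b)\times V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
If $|f|\le M$ on a cylinder, then $\pm u-Mt$ are subsolutions there. So $u$ is locally bounded by Proposition \ref{mean}. By Lemma \ref{time} in the Appendix, the same argument applies to $\partial_t^ku$ for $k\le n$. This proves (b).

For (c), fix $V\Subset V'\Subset V''\Subset\Omega$. By Assumption \ref{sobolev}, $H_t^\Omega$ has a bounded kernel, so it is compact on $L^2(\Omega)$. An irreducible symmetric semigroup improves positivity at every $t>0$ \cite[Chapter 2]{Ou}. We claim that for $0<t_1<t_2$ there is $c>0$ with
\begin{equation}\label{lower}
H_t^\Omega g\ge c\int_{V'}g\,dm\quad\text{on }V',\qquad t_1\le t\le t_2,\quad0\le g\in L^2(\Omega).
\end{equation}

First let $g$ range over a set $\mathcal G=\{g:0\le g\le M,\ \int_\Omega g\,dm\ge1/M\}$, and put $w(t)=H_t^\Omega g$. The set $\mathcal G$ is weakly compact. Hence the functions $w$ form a compact subset of $L^2(\mathcal C)$, where $\mathcal C=(t_1/2,t_2)\times V''$, and each of them is positive a.e. It follows that the measure of $\mathcal C\cap\{w<\kappa\}$ tends to $0$ with $\kappa$, uniformly in $g$. Proposition \ref{mean} gives
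\[
\esssup_{(t_1,t_2)\times V'}(\kappa-w)_+^2\le C\kappa^2\,|\mathcal C\cap\{w<\kappa\}|\le\kappa^2/4
\]
for some $\kappa=\kappa(M,t_1,t_2)>0$. By continuity in $L^2$, $H^\Omega_tg\ge\kappa/2$ on $V'$ for all $t\in[t_1,t_2]$ and $g\in\mathcal G$.

Now let $g\ge0$ vanish outside $V'$ and have integral $1$. Then $\tilde g=H^\Omega_{t_1/2}g$ is bounded uniformly in $g$. Its integral $\langle g,H^\Omega_{t_1/2}1_\Omega\rangle$ is bounded below, by the previous paragraph applied to $1_\Omega$. So $\tilde g$ lies in a fixed set $\mathcal G$. Applying that paragraph to $\tilde g$ on $[t_1/2,t_2]$ proves (\ref{lower}).

Let $u\ge0$ be a solution. We may assume, as before, that it is smooth in time with values in $\F$, and after multiplying by a nice cut-off function that it is nonnegative on $X$. Fix $s$ and let $w(t)=H^\Omega_{t-s}(1_\Omega u(s))$. Since $0\le(w-u)_+\le w$, the function $(w-u)_+$ lies in $\F_0(\Omega)$ and can be used to test both equations. This shows that $\|(w-u)_+\|_2$ is nonincreasing, so $w\le u$.

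Choose $a\in I$ with $a<\min J_-$, and let $b=\max J_-$. Proposition \ref{mean} and (\ref{lower}) give
\[
\esssup_{J_-\times V}u\le C\sup_{a\le s\le b}\int_{V'}u(s)\,dm\le C'\essinf_{J_+\times V}u .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{cutthm}, Lemma \ref{basic} and Theorem \ref{general}, conclusions (a)--(c) hold under Assumption \ref{dini}. Remark \ref{reduce} verifies that assumption.
\end{proof}

\section{Sharpness of the main theorem}
We prove Theorem \ref{sharp}. Let
\[
n_j=2^j,\qquad\rho_j=e^{-n_j},\qquad\omega_j=\omega(\rho_j),\qquad L_j=\sqrt{n_j\omega_j},
\]
for large $j$, so that $\rho_{j+1}=\rho_j^2$. The failure of (\ref{test}) gives $\sum n_jL_j=\infty$. Replacing $\omega$ by $\min\{\omega,\log^{-3}(1/r)\}$ replaces $n_jL_j$ by $\min\{n_jL_j,1\}$ and preserves the hypotheses. So we may assume $L_j\le1/n_j$. Consecutive $\omega_j$ are comparable, and in particular $\omega(r)\ge r$ for small $r$.

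\subsection{The Dirichlet form}
Write points of $\R^4$ as $(z,y)$, with $y=(y_1,y')\in\R\times\R^2$. Define
\[
R_j=\{y:|y_1|<\rho_j,\ |y'|<\rho_j^2\},\qquad a_j=\omega_j\rho_j^{-4}1_{R_j},\qquad a=1+\sum_ja_j .
\]
We claim that for all $y\in\R^3$ and small $r$,
\begin{equation}\label{morrey}
\int_{B(y,r)}a\le Cr\,\omega(r).
\end{equation}
Indeed, $\int_{B(y,r)}a_j\le C\omega_j\min\{r^3\rho_j^{-4},r,\rho_j\}$. Let $\rho_{i+1}<r\le\rho_i$. The terms with $|j-i|\le1$ contribute at most $Cr\omega_i$, and those with $j\ge i+2$ at most $C\omega_i\rho_{i+2}$. The remaining terms contribute at most $Cr^3\rho_{i-2}^{-4}=Cr^3/\rho_i\le Cr^2$.

Let $m$ be Lebesgue measure. Since $1\le a\in L^1_{\rm loc}$, the form
\[
\E(f)=\int\big(a(y)|\partial_zf|^2+|\nabla_yf|^2\big)\,dz\,dy
\]
is closable on compactly supported Lipschitz functions. Its closure is regular and strongly local. Condition (ii) holds with $\Psi=Cr^2$. By (\ref{morrey}), condition (iii) holds with $\Lambda=Cr^{-4}\omega(r)$. Hence $\Theta\le Cr^{-2}\omega(r)$.

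Let $D_j=B(0,4\rho_j)\subset\R^3$, and let $\psi(s)=\min\{1,(2-|s|)_+\}$. The function
\[
k_j(y)=\psi(y_1/\rho_j)\min\{1,n_j^{-1}\log_+(\rho_j/|y'|)\}
\]
equals $1$ on $R_j$ and is supported in $D_j$. Direct computation gives
\begin{equation}\label{logcap}
\int|\nabla k_j|^2\le C\rho_j/n_j,\qquad\int a_j=2\pi\omega_j\rho_j .
\end{equation}
The logarithmic factor $1/n_j$ here is what raises the critical exponent from $2$ to $3$.

\subsection{Absence of nice cut-off functions}
Suppose that $\eta$ is a nice cut-off function, equal to $1$ near the origin, with $\epsilon\le1/4$. We reach a contradiction if $\epsilon$ is small. Constants $C$ do not depend on $\eta$, $\epsilon$ or $j$.

Applying (\ref{nice}) to $f/(\tau+\eta)$, $\tau>0$, and absorbing one term, we get
\[
\int\frac{f^2}{(\tau+\eta)^2}\,d\Gamma(\eta)\le4\epsilon\,\E(f)+2C_2\tau^{-2}\|f\|_2^2 .
\]
Let $\Phi_j=\min\{1,(4n_j^{-1}\log(1/\eta)-1)_+\}$. This function vanishes exactly where $\eta\ge\rho_j^{1/4}$, and equals $1$ exactly where $\eta\le\rho_j^{1/2}$. Take $\tau=\rho_j^{1/2}$. If $f$ is supported in $\{|y|\le50\rho_j\}$, then $\|f\|_2^2\le C\rho_j^2\E(f)$. So for such $f$ and all $j\ge j_1(\epsilon,C_2)$,
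\begin{equation}\label{form}
\int f^2\,d\Gamma(\Phi_j)\le C\epsilon\,n_j^{-2}\,\E(f).
\end{equation}

Let $J$ be an interval of length $L_j$ or $L_{j+1}$. Let $\psi_J(z)$ be the rescaled translate of $\psi$ which equals $1$ on $J$. We use (\ref{form}) twice.

First take $f=\psi_Jk_j$. By (\ref{morrey}) and (\ref{logcap}), $\E(f)\le CL_j\rho_j/n_j$. The function $g(z)=\fint_{R_j}\Phi_j(z,y)\,dy$ therefore satisfies $\omega_j\int_J|g'|^2\le C\epsilon L_jn_j^{-3}$. By Cauchy--Schwarz,
\begin{equation}\label{along}
\operatorname{osc}_Jg\le C\sqrt\epsilon/n_j .
\end{equation}

Next let $D=B(y_0,r)$ with $y_0\in D_j$ and $r\le16\rho_j$, and take $f=\psi_J(z)\psi(|y-y_0|/r)$. Since $\omega_j\le L_j^2$, (\ref{morrey}) gives $\E(f)\le CL_jr$. Let $\Phi_{j,D}(z)$ be the mean of $\Phi_j(z,\cdot)$ over $D$. By (\ref{form}) and the Poincar\'e inequality in $y$,
\[
\fint_{J\times D}|\Phi_j-\Phi_{j,D}|\le C\sqrt\epsilon/n_j .
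\]
For $i\in\{j,j+1\}$, cover $R_i$ by balls of radius $\rho_i^2$, centered in $R_i$, of total volume at most $C|R_i|$. After at most $Cn_j$ doublings, each of them contains $D_j$. Telescoping the last estimate gives
\begin{equation}\label{across}
\fint_{J\times R_i}|\Phi_j-\Phi_{j,D_j}|\le C\sqrt\epsilon,\qquad i=j,\ j+1 .
\end{equation}
In particular, $\fint_J|g-\Phi_{j,D_j}|\le C\sqrt\epsilon$.

Put $z_{j_1}=0$, $z_{j+1}=z_j+n_jL_j$ and $E_j=[z_j,z_j+L_j]\times R_j$. By (\ref{along}), $g$ oscillates by at most $C\sqrt\epsilon$ on $[z_j,z_{j+1}+L_{j+1}]$. Together with (\ref{across}), this gives, for small $\epsilon$,
\[
\fint_{E_i}|\Phi_j-g(z_j)|\le\frac16,\qquad i=j,\ j+1 .
\]
Suppose that $\Phi_j=0$ on at least half of $E_j$. Then $g(z_j)\le1/3$, so $\fint_{E_{j+1}}\Phi_j\le1/2$. Hence $\Phi_j<1$ on at least half of $E_{j+1}$, and there $\Phi_{j+1}=0$.

If $j_1$ is large, $\eta=1$ on $E_{j_1}$. By induction, $\eta>0$ on at least half of every $E_j$. Since $z_j\to\infty$, this contradicts the compactness of $\supp\eta$.

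\subsection{An unbounded solution}
Now assume that $\limsup\omega(r)\log^3(1/r)>0$. We restrict $j$ to an infinite set on which $n_jL_j$ is bounded below. Let
\[
\lambda_j^2=\min\Big\{\int|\nabla h|^2:\ h\in H^1_0(D_j),\ \int a_jh^2=1\Big\}.
\]
By (\ref{logcap}), $\lambda_j\le C/L_j\le C_*n_j$. Since $a_j$ is bounded, a nonnegative minimizer is $C^1$ up to the boundary. Extend it by zero and rescale it to a function $h_j$ with maximum $1$. Then $h_j$ is Lipschitz and $-\Delta h_j\le\lambda_j^2ah_j$ weakly on $\R^3$. Hence $v_j=e^{\lambda_jz}h_j(y)$ satisfies $\E(v_j,\varphi)\le0$ for all compactly supported $\varphi\ge0$ in $\F$.

Let $\delta=1/(8C_*)$. Using $\int|\nabla h_j|^2=\lambda_j^2\int a_jh_j^2$ and (\ref{morrey}), we get
\[
\E_1\big(\psi(z/\delta)v_j\big)\le Ce^{4\delta\lambda_j}n_j^2\rho_j\le Cn_j^2e^{-n_j/2}.
\]
So $v=\sum_jj\,\psi(z/\delta)v_j$ converges in $\F$, and it is a subsolution on $U=\{|z|<\delta,\ |y|<1\}$.

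Let $u$ minimize $\E$ on $v+\F_0(U)$. Then $Pu=0$ weakly in $U$, and testing with $(v-u)_+$ gives $u\ge v\ge0$. The continuous function $v_j$ takes the value $1$ within distance $4\rho_j$ of the origin. Thus $u$ is essentially unbounded in every neighborhood of the origin. This completes the proof of Theorem \ref{sharp}.\qed

\section{Applications}
\subsection{The off-diagonal upper bound}
\begin{corollary}\label{offdiag}
Under Assumptions \ref{cutoff} and \ref{sobolev}, and in particular under the hypotheses of Theorem \ref{main}, the following hold for $0<t<1$. For each open $V\Subset X$ there are $C,N_0$ with $\|H_t\|_{L^1(V)\to L^\infty(V)}\le Ct^{-N_0}$. If $V,W\Subset X$ have disjoint closures, then for all integers $n,M\ge0$,
\[
|\partial_t^n\langle H_tv,w\rangle|\le C_{n,M}\,t^M\|v\|_1\|w\|_1
\]
whenever $v$ and $w$ are supported in $V$ and $W$, respectively.
\end{corollary}
These are the two hypotheses on the semigroup made in \cite{HS}.
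\begin{proof}
By density we may take $v,w\in L^2$. Let $V\Subset\Omega\Subset X$. The function $H_tv-H_t^\Omega v$, extended by $0$ for $t\le0$, is a local weak solution on $\R\times\Omega$. Its $L^1$ norm at each time is at most $2\|v\|_1$, so Proposition \ref{mean} bounds it by $C\|v\|_1$ on $(0,1)\times V$. The first claim follows from the ultracontractivity of $H_t^\Omega$.

Similarly, $u=1_{\{t>0\}}H_tv$ is a local weak solution on $\R\times(X\setminus\overline V)$. For $W\Subset W'\Subset X\setminus\overline V$, Proposition \ref{mean} with $a=-1$, $\delta=1$ and $b=t$ gives
\[
\esssup_{(0,t)\times W}|u|\le C\sqrt t\,\esssup_{0<s<t}\|u(s)\|_{L^1(W')} .
\]
Repeating this over a finite chain of nested sets proves the case $n=0$.

Let $F(t)=\langle H_tv,w\rangle$ with $\|v\|_1=\|w\|_1=1$. The first claim bounds $\|H_{t/3}v\|_2^2=\langle H_{2t/3}v,v\rangle$, and likewise for $w$. The spectral theorem then gives $|F^{(n+1)}(t)|\le Ct^{-n-1-N_0}$. On $[t-h,t]$ we have
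\[
\sup|F^{(n)}|\le C\big(h^{-n}\sup|F|+h\sup|F^{(n+1)}|\big).
\]
Take $h=t^{M'}/2$ with $M'$ large, and use the case $n=0$.
\end{proof}

\subsection{Moment conditions and random conductances}
\begin{corollary}\label{moments}
Assume (i)--(iii). Let $s>0$, $\kappa\ge0$ and $\alpha>0$ satisfy
\[
\kappa+\frac{\alpha-1}{s}<2 .
\]
Suppose that on each compact $K$, for small $r$, we have $m(B(x,r))\ge cr^\alpha$ and
\begin{equation}\label{moment}
\sum_{x\in N}\Theta(x,r)^s\,m(B(x,r))\le Cr^{-\kappa s}
\end{equation}
for every $r$-separated $N\subset K$. Then (a)--(c) of Theorem \ref{main} hold.
\end{corollary}
\begin{proof}
Let $Z_k=\{x\in K:\Theta(x,r_k)>r_k^{\epsilon-2}\}$. For small $\epsilon>0$, a maximal $r_k$-separated subset of $Z_k$ has at most $Cr_k^{(2-\epsilon-\kappa)s-\alpha}\le Cr_k^{\epsilon-1}$ points. So $\sigma_n$ decays geometrically, and Assumption \ref{dini} holds.
\end{proof}

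\begin{example}[divergence form operators]
Consider a symmetric coefficient matrix on $\R^n$, $n\ge2$, with eigenvalues in $[\lambda(x),\mu(x)]$. Assume that $\mu\in L^p_{\rm loc}$ and $\lambda^{-1}\in L^q_{\rm loc}$, with $p\ge1$ and $q>n/2$, and close the associated form from $C_c^\infty$. By the Sobolev--Poincar\'e inequality we may take
\[
\Psi(B)=Cr^2\Big(\fint_B\lambda^{-q}\Big)^{1/q},\qquad\Lambda(B)=Cr^{-2}\fint_{2B}\mu .
\]
H\"older's inequality gives (\ref{moment}) with $\kappa=0$ and $1/s=1/p+1/q$. So Corollary \ref{moments} recovers the range $1/p+1/q<2/(n-1)$ of \cite{BS1,BS2}.

If instead $\lambda\ge1$, Theorem \ref{main} applies whenever $\fint_B\mu\le Cr^{-2}\log^{-\gamma}(1/r)$ with $\gamma>3$. Section 5 shows that $\gamma=3$ is not enough when $n=4$.
\end{example}

\begin{example}[random conductances on fractals]
Let $X$ be compact with $m(B(x,r))\asymp r^\alpha$. Let $(\E^0,\F^0)$ satisfy (ii) and (iii) with $\beta=\beta'$, as the standard forms on Sierpi\'nski carpets of any dimension do. Let $a\ge1$ be a jointly measurable random field with
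\[
\sup_x\mathbb E[a(x)^s]<\infty\quad\text{for some }s\ge1\text{ with }s>(\alpha-1)/2 .
\]
No independence is assumed, and a bounded mean suffices if $\alpha<3$. Let $\E$ be the closure of $\int a\,d\Gamma^0(f)$, defined on the continuous $f\in\F^0$ for which it is finite. Then almost surely (a)--(c) hold for $\E$.

Indeed, (ii) holds with $\Psi=Cr^\beta$ because $a\ge1$. For $z$ in a maximal $r_k$-separated set, put $\xi_{k,z}=r_k^{\beta-\alpha}\int a\,d\Gamma^0(\phi_{B(z,r_k)})$. Jensen's inequality gives $\mathbb E\,\xi_{k,z}^s\le C$. Hence for each $\kappa>0$, almost surely
\[
\sum_kr_k^{\alpha+\kappa s}\sum_z\xi_{k,z}^s<\infty .
\]
For a ball $B$ of radius $r$, choose $r/8<r_k\le r/4$. Use the cut-off function $1\wedge\sum\phi_{B(z,r_k)}$, where the sum is over the boundedly many balls $B(z,r_k)$ meeting $B$. These functions show that $\E$ is regular, and they give (iii) and (\ref{moment}). Corollary \ref{moments} applies once $\kappa$ is small.
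\end{example}

\section{Appendix}
Time regularity of local weak solutions is due to Hou and Saloff-Coste \cite{HS0}. Since our cut-off functions need not be continuous, we include a proof of the version used above.

\begin{lemma}\label{time}
Suppose that Assumption \ref{cutoff} holds. Let $u$ be a local weak solution of $(\partial_t+P)u=f$ on $I\times U$, with $f,\partial_tf\in L^2_{\rm loc}$. Then $\partial_tu$ is a local weak solution with right side $\partial_tf$.
\end{lemma}
\begin{proof}
Fix cylinders $\mathcal C'\Subset\mathcal C\Subset I\times U$, and put $G=\|u\|_{L^2(\mathcal C)}+\|f\|_{L^2(\mathcal C)}$. Let $w=l\eta u$, where $l(t)$ is smooth, $\eta$ is a nice cut-off function with $\epsilon=1/8$, and $l\eta$ equals $1$ near $\overline{\mathcal C'}$ and is supported in $\mathcal C$. Repeat the computation (\ref{diff}) for the time mollifications of $u$, with $u$ in place of $v$ and the extra term $2l^2\langle f,\eta^2u\rangle$. Together with (\ref{nice}), it gives
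\begin{equation}\label{cacc}
\|w\|_{L^2(\R\to\F)}\le CG .
\end{equation}
For $\varphi\in\F$, the equation gives $\partial_t\langle w,\varphi\rangle=\langle l'u+lf,\eta\varphi\rangle-l\E(u,\eta\varphi)$. Since $\eta$ is a multiplier, (\ref{cacc}) for a larger cut-off function yields $\|\partial_tw\|_{L^2(\R\to\F')}\le CG$.

Let $\Delta_h$ be the difference in time with small step $h$. Then
\[
\|\Delta_hu\|^2_{L^2(\mathcal C')}\le\|\Delta_hw\|_{L^2(\R\to\F')}\|\Delta_hw\|_{L^2(\R\to\F)}\le C|h|\,G^2 .
\]
Apply this in turn to the solutions $u$, $\Delta_hu$ and $\Delta_h^2u$ on nested cylinders. Since $\Delta_hf=O(|h|)$ in $L^2_{\rm loc}$, we obtain $\Delta_h^3u=O(|h|^{3/2})$ in $L^2_{\rm loc}$. The embedding $B^{3/2}_{2,\infty}\subset W^{1,2}$ in the time variable gives $\partial_tu\in L^2_{\rm loc}$. By (\ref{cacc}), the quotients $\Delta_hu/h$ are then locally bounded in $L^2(I\to\F)$, and we can pass to the weak limit in their equations.
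\end{proof}

\end{document}
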